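# A short proof of the optimal Berry–Esseen bound for the Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoni and Perez proved that, at every temperature above the critical one and for every boundary condition, the Ising magnetisation in a set $\Lambda$ is at Kolmogorov distance of exact order $|\Lambda|^{-1/2}$ from a Gaussian. We give a short elementary proof. We reveal spins one at a time until the hidden spins of $\Lambda$ become independent, and control each step by Taylor's formula and the FKG inequality. The temperature enters only through the decay of the two-point function, so the same proof also covers the low-temperature plus phase.

## 1. Introduction

An *Ising measure* on a finite simple graph with vertex set $V$ is a probability measure

$$
\mathbb P(\sigma)\propto\exp\Big(\beta\sum_{\text{edges }xy}\sigma_x\sigma_y+\sum_{x\in V}h_x\sigma_x\Big),\qquad \sigma\in\{-1,1\}^V,
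$$

with $\beta\ge0$ and $h\in\mathbb R^V$. For nonempty $\Lambda\subseteq V$, put $S=\sum_{x\in\Lambda}\sigma_x$ and

$$
\delta(\Lambda)=\sup_{t\in\mathbb R}\Big|\mathbb P(S\le t)-\Phi\Big(\frac{t-\mathbb ES}{\sqrt{\operatorname{Var}S}}\Big)\Big|,
$$

where $\Phi$ is the standard normal distribution function. Equivalently, $\delta(\Lambda)$ is the Kolmogorov distance between $(S-\mathbb ES)/\sqrt{|\Lambda|}$ and the centred Gaussian with the same variance.

Let $\Lambda_n=[-n/2,n/2)^d\cap\mathbb Z^d$, with nearest-neighbour edges. A boundary condition $\xi\in\{-1,0,1\}^{\mathbb Z^d}$ means the field $h_x=\beta\sum_{y\sim x,\,y\notin\Lambda_n}\xi_y$. The periodic boundary condition means the torus $(\mathbb Z/n\mathbb Z)^d$ with $h=0$. Let $\beta_c$ be the critical inverse temperature of $\mathbb Z^d$.

**Theorem 1** (Garoni–Perez [GP, Theorem 1.1]). *Let $d\ge1$ and $0\le\beta<\beta_c$. There are $c,C>0$, depending only on $\beta$ and $d$, such that for every $n\ge3$, every boundary condition (including the periodic one) and every nonempty $\Lambda\subseteq\Lambda_n$,*

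$$
\frac{c}{\sqrt{|\Lambda|}}\le\delta(\Lambda)\le\frac{C}{\sqrt{|\Lambda|}}.
$$

### Previous work

Newman [N] proved the central limit theorem. For positively associated fields with exponentially decaying covariances, Bulinskii [Bu] obtained the rate $|\Lambda|^{-1/2}(\log|\Lambda|)^d$. Slower rates in Wasserstein distance appear in [GW, FXZ].

The proof of Theorem 1 in [GP] uses Stein's method, with an approximate Stein kernel built from Glauber dynamics. It needs the log-Sobolev inequality of [BD], uniform exponential relaxation of the dynamics, and space-time bounds on first and second differences of the semigroup.

Liu, Shao, Xie and Xu [LSXX] obtain the optimal rate through the random-cluster representation, even for long-range interactions. They treat zero-field free and periodic measures, but not general boundary conditions.

Another route can be assembled from general theory. Strong spatial mixing [DSS] gives a zero-free region for the partition function [DS] (see [SS] for recent results of this kind), and then the method of cumulants applies [DJS]. The work in that route lies in the zero-freeness theorem.

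### What is new

We deduce Theorem 1 from the following inequality. Its proof uses no dynamics, functional inequality, Stein equation, graphical representation or complex zeros.

**Theorem 2.** *Consider an Ising measure on a graph with degrees at most $\Delta$, and write $G_{xy}=\operatorname{Cov}(\sigma_x,\sigma_y)$. Suppose that $H\ge0$ and $K\ge1$ satisfy*

$$
\beta\deg(x)+|h_x|\le H,\qquad \sum_{y\in V}G_{xy}^{1/3}\le K\qquad\text{for all }x\in V.
$$

*Then for every nonempty $\Lambda\subseteq V$,*

$$
\frac{3}{40\sqrt{K|\Lambda|}}\le\delta(\Lambda)\le\frac{10(\Delta+1)^{3/2}(K\cosh H)^3}{\sqrt{|\Lambda|}}.
$$

The decay hypothesis concerns only the two-point function of the given measure. Nothing is assumed about conditioned measures or other fields. As a result, Theorem 2 also applies at low temperature (Section 4), where strong spatial mixing and zero-freeness fail.

The proof combines several old devices. The telescoping is Lindeberg's [Li], in martingale form (see [Bo]). Following conditional means and variances is also the principle behind martingale embeddings [EMZ, FXZ]. Conditioning so that part of the system becomes independent was used by Dobrushin and Tirozzi [DT]. The functions $f_\pm$ in Lemma 3 come from Lebowitz [Le]. The lower bound is the usual one for integer-valued variables.

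### Results we quote

Theorem 2 uses two textbook facts.

**FKG inequality** [FKG]. Under any Ising measure, $\operatorname{Cov}(f,g)\ge0$ for increasing functions $f,g$.

**Classical Berry–Esseen theorem** (see [vB] for a constant below $1$). Let $X_i$ be finitely many independent centred variables with total variance $v>0$. Then

$$
\sup_t\Big|\mathbb P\Big(\sum_iX_i\le t\Big)-\Phi(t/\sqrt v)\Big|\le v^{-3/2}\sum_i\mathbb E|X_i|^3 .
$$

If all $|X_i|\le2$, the right side is at most $2/\sqrt v$.

To bound $K$ in the setting of Theorem 1, we use two facts about the two-point function. Both are also inputs to [GP]. Here $\|\cdot\|$ is the sup norm.

**Ding–Song–Sun inequality** [DSS, Corollary 1.3]. For any Ising measure, $\operatorname{Cov}(\sigma_x,\sigma_y)$ is at most its value for the same graph and the same $\beta$ with $h=0$.

**Sharpness** [ABF, DCT]. For $\beta<\beta_c$ there are $B,\gamma>0$ such that the zero-field Ising measure on any finite $Q\subset\mathbb Z^d$ satisfies $\mathbb E[\sigma_x\sigma_y]\le Be^{-\gamma\|x-y\|}$. (This is usually stated for the infinite-volume correlation, which dominates the finite-volume one by Griffiths' inequality.)

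## 2. Proof of Theorem 2

For $A\subseteq V$, write $\mathbb E_A$, $\operatorname{Var}_A$ and $\operatorname{Cov}_A$ for quantities conditioned on the spins in $A$. The conditional law of the other spins is again an Ising measure, so FKG applies to it.

In particular, $\mathbb E_Af$ is increasing whenever $f$ is. To see monotonicity in $\sigma_x$ for $x\in A$, apply FKG to $\sigma_x$ and $f$ given the spins in $A\setminus\{x\}$. Hence, for increasing $f,g$,

$$
\operatorname{Cov}_A(f,g)\ge0,\qquad 
\mathbb E\operatorname{Cov}_A(f,g)=\operatorname{Cov}(f,g)-\operatorname{Cov}(\mathbb E_Af,\mathbb E_Ag)\le\operatorname{Cov}(f,g).\tag{1}
$$

The first lemma says that revealing one spin changes the conditional mean and variance of $S$ by $O(1)$.

**Lemma 3.** *Let $x\in V\setminus A$ and $A'=A\cup\{x\}$. Put*

$$
a=\mathbb E_{A'}S-\mathbb E_AS,\qquad b=\operatorname{Var}_{A'}S-\operatorname{Var}_AS .
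$$

*Then $\mathbb E_Aa=0$, $\ \mathbb E_A(a^2+b)=0$, and $\mathbb E\big(|a|^3+|b|^{3/2}\big)\le10K^3$.*

*Proof.* The two identities are the tower property and the law of total variance.

Write $Df=\mathbb E_{A'}f-\mathbb E_Af$, and suppose $f$ is increasing. Given the spins in $A$, the number $\mathbb E_Af$ is a weighted average of the two values of $\mathbb E_{A'}f$, and the larger value occurs at $\sigma_x=1$. So $|Df|=\sigma_xDf$, and (1) gives

$$
\mathbb E|Df|=\mathbb E[\sigma_xDf]=\mathbb E\operatorname{Cov}_A(\sigma_x,f)\le\operatorname{Cov}(\sigma_x,f).\tag{2}
$$

*The mean.* We have $a=\sum_{y\in\Lambda}D\sigma_y$. Since $|D\sigma_y|\le2$, (2) gives $\mathbb E|D\sigma_y|^3\le4G_{xy}$. The triangle inequality in $L^3$ yields $\mathbb E|a|^3\le4K^3$.

*The variance.* We have $b=\sum_{y,z\in\Lambda}b_{yz}$, where

$$
\begin{aligned}
b_{yz}&=\operatorname{Cov}_{A'}(\sigma_y,\sigma_z)-\operatorname{Cov}_A(\sigma_y,\sigma_z)\\
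&=D(\sigma_y\sigma_z)-(D\sigma_y)\,\mathbb E_{A'}\sigma_z-(D\sigma_z)\,\mathbb E_A\sigma_y .
\end{aligned}
$$

Both covariances in the first line lie in $[0,1]$. Thus $|b_{yz}|\le1$, and by (1),

$$
\mathbb E|b_{yz}|\le2G_{yz}.\tag{3}
$$

The functions $f_\pm=\sigma_y+\sigma_z\pm\sigma_y\sigma_z$ are increasing, and $\sigma_y\sigma_z=(f_+-f_-)/2$. So (2) gives

$$
\mathbb E|D(\sigma_y\sigma_z)|\le\tfrac12\operatorname{Cov}(\sigma_x,f_++f_-)=G_{xy}+G_{xz}.
$$

The second expression for $b_{yz}$, with (2) applied to $\sigma_y$ and $\sigma_z$, now gives

$$
\mathbb E|b_{yz}|\le2(G_{xy}+G_{xz}).\tag{4}
$$

Using $|b_{yz}|\le 1$ and multiplying (3) by (4), we get

$$
\|b_{yz}\|_{L^{3/2}}^3\le(\mathbb E|b_{yz}|)^2\le4G_{yz}(G_{xy}+G_{xz}).
$$

By the triangle inequality in $L^{3/2}$,

$$
\|b\|_{L^{3/2}}\le4^{1/3}\sum_{y,z}G_{yz}^{1/3}\big(G_{xy}^{1/3}+G_{xz}^{1/3}\big)\le2^{5/3}K^2 .
$$

Hence $\mathbb E|b|^{3/2}\le2^{5/2}K^3\le6K^3$. ∎

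Fix $t\in\mathbb R$ and let

$$
F(m,v)=\Phi\big((t-m)/\sqrt v\big),
$$

the probability that a Gaussian with mean $m$ and variance $v$ is at most $t$. Primes denote derivatives in $m$. The heat equation $\partial_vF=\frac12F''$ makes $a^2$ and $b$ enter the expansion of $F$ through the sum $a^2+b$, which is centred by Lemma 3.

**Lemma 4.** *Let $m,a\in\mathbb R$, and suppose that $v$ and $v+b$ are both at least $w>0$. Then*

$$
\Big|F(m+a,v+b)-F(m,v)-aF'(m,v)-\frac{a^2+b}{2}F''(m,v)\Big|\le\frac{|a|^3+|b|^{3/2}}{w^{3/2}} .
$$

*Proof.* The second, third and fourth derivatives of $\Phi$ are bounded by $1$ in absolute value. So $|\partial_m^jF|\le w^{-j/2}$ for $j=2,3,4$ whenever the variance is at least $w$.

By the mean value theorem and the heat equation, there is $u$ between $v$ and $v+b$ such that

$$
F(m+a,v+b)=F(m+a,v)+\tfrac b2F''(m+a,u).
$$

Replacing $F(m+a,v)$ by its second-order Taylor polynomial in $a$ costs at most $\frac16|a|^3w^{-3/2}$. Also,

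$$
\begin{aligned}
|F''(m+a,u)-F''(m,u)|&\le|a|\,w^{-3/2},\\
|F''(m,u)-F''(m,v)|&\le\min\Big(\frac2w,\frac{|b|}{2w^2}\Big)\le|b|^{1/2}w^{-3/2},
\end{aligned}
$$

where the minimum is bounded by the geometric mean. The total error is at most

$$
\big(\tfrac16|a|^3+\tfrac12|a||b|+\tfrac12|b|^{3/2}\big)w^{-3/2}.
$$

The claim follows from $|a||b|\le|a|^3+|b|^{3/2}$. ∎

### The upper bound

Let $I$ be a maximal subset of $\Lambda$ containing no two adjacent vertices. Let $x_1,\dots,x_\ell$ be the vertices of $V$ that have a neighbour in $I$. None of them lies in $I$, and by maximality they include all of $\Lambda\setminus I$. Therefore

$$
\ell\le\Delta|I|,\qquad|\Lambda|\le(\Delta+1)|I| .
$$

Reveal these spins in order. For $0\le k\le\ell$, put

$$
A_k=\{x_1,\dots,x_k\},\qquad m_k=\mathbb E_{A_k}S,\qquad v_k=\operatorname{Var}_{A_k}S .
$$

Given the spins in $A_\ell$, the sum $S$ is a constant plus $\sum_{x\in I}\sigma_x$. The spins in $I$ are then independent. Each feels a field of absolute value at most $H$, so it has variance at least $1/\cosh^2H$. By the law of total variance,

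$$
v_k\ge\mathbb E_{A_k}v_\ell\ge w:=\frac{|I|}{\cosh^2H}\qquad(0\le k\le\ell).\tag{5}
$$

Applying the classical Berry–Esseen theorem given the spins in $A_\ell$, and averaging, we get

$$
\big|\mathbb P(S\le t)-\mathbb EF(m_\ell,v_\ell)\big|\le2w^{-1/2}.\tag{6}
$$

Next apply Lemma 4 at $(m_{k-1},v_{k-1})$, with $a=m_k-m_{k-1}$ and $b=v_k-v_{k-1}$. This is allowed by (5). The values of $F'$ and $F''$ at that point depend only on the spins in $A_{k-1}$. So, by Lemma 3, the terms $aF'$ and $\frac12(a^2+b)F''$ have mean zero, and

$$
\big|\mathbb EF(m_k,v_k)-\mathbb EF(m_{k-1},v_{k-1})\big|\le10K^3w^{-3/2}.\tag{7}
$$

Add (6) and the $\ell$ inequalities (7). Since $m_0=\mathbb ES$, $v_0=\operatorname{Var}S$ and $t$ is arbitrary,

$$
\delta(\Lambda)\le\frac2{\sqrt w}+\frac{10K^3\Delta|I|}{w^{3/2}}
\le\frac{10(\Delta+1)(K\cosh H)^3}{\sqrt{|I|}}
\le\frac{10(\Delta+1)^{3/2}(K\cosh H)^3}{\sqrt{|\Lambda|}} .
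$$

### The lower bound

Let $s=\sqrt{K|\Lambda|}\ge1$. Since $0\le G_{xy}\le1$, we have $G_{xy}\le G_{xy}^{1/3}$, so $\operatorname{Var}S\le s^2$. By Chebyshev's inequality, $|S-\mathbb ES|<2s$ with probability at least $3/4$.

This range contains at most $4s+1\le5s$ integers. Hence the distribution function of $S$ has a jump of size at least $3/(20s)$. Its uniform distance from any continuous function is at least half of that, so $\delta(\Lambda)\ge3/(40s)$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

Apply Theorem 2 with $\Delta=2d$ and $H=2d\beta$. It remains to choose $K$ depending only on $\beta$ and $d$.

By FKG, the Ding–Song–Sun inequality and sharpness, the Ising measure on any finite $Q\subset\mathbb Z^d$ with any field $h$ satisfies

$$
0\le\operatorname{Cov}^{Q,h}(\sigma_x,\sigma_y)\le Be^{-\gamma\|x-y\|}.\tag{8}
$$

Taking $Q=\Lambda_n$ settles all non-periodic boundary conditions.

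On the torus, let $x$ and $y$ be at sup-distance $r$, where $1\le r\le n/2$. Let $Q$ be the set of sites at sup-distance less than $r$ from $x$. It has side $2r-1<n$, so it induces a copy of a cube in $\mathbb Z^d$, and $y\notin Q$.

The spins outside $Q$ act on $Q$ as a field $g$ with $|g_u|\le2d\beta$, supported on the sites at distance $r-1$ from $x$. In zero field $\sigma_x$ has mean zero. Switching on the field linearly and using (8), we obtain

$$
|\mathbb E_{Q^c}\sigma_x|=\Big|\int_0^1\sum_{u\in Q}g_u\operatorname{Cov}^{Q,\theta g}(\sigma_x,\sigma_u)\,d\theta\Big|\le2d\beta\,(2r)^dBe^{-\gamma(r-1)} .
$$

Spins on the torus have mean zero, so $G_{xy}=\mathbb E[\sigma_y\,\mathbb E_{Q^c}\sigma_x]$ obeys the same bound. At most $(2r+1)^d$ sites lie at distance $r$ from $x$. Hence $\sum_yG_{xy}^{1/3}$ is bounded in terms of $\beta$ and $d$ alone. ∎

## 4. Infinite volume and other temperatures

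This section is not needed for Theorem 1.

Fix $\Lambda$ and suppose that the measures on $\Lambda_n$ converge weakly as $n\to\infty$, with $H$ fixed. The variable $S$ takes values in a fixed finite set, and its variance stays bounded below by (5). So $\delta(\Lambda)$ converges, and both bounds pass to the limit. For $\beta<\beta_c$ this recovers the infinite-volume statement [GP, Corollary 1.2].

**Corollary 5.** *Let $d\ge2$ and $\beta>0$, and add a constant external field $h\ge0$, with $(\beta,h)\ne(\beta_c,0)$. The bounds of Theorem 1 hold for the measures on $\Lambda_n$ with plus boundary condition, and for their infinite-volume limit. The constants depend only on $\beta$, $h$ and $d$.*

*Proof.* We quote two further results.

- For $(\beta,h)\ne(\beta_c,0)$, the covariance of $\sigma_x$ and $\sigma_y$ in the infinite-volume plus state decays exponentially in $\|x-y\|$. The last open case was settled in [DGR], which gives references for the others.
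- When all fields are nonnegative, $G_{xy}$ is nonincreasing in each field [GHS].

For $N>n$, the plus measure on $\Lambda_n$ is obtained from the plus measure on $\Lambda_N$ by sending the fields on $\Lambda_N\setminus\Lambda_n$ to $+\infty$. Its covariances are therefore at most those on $\Lambda_N$. Letting $N\to\infty$, they are at most those of the infinite-volume plus state.

So $K$ can be chosen independently of $n$. Apply Theorem 2 with $\Delta=2d$ and $H=2d\beta+h$, and pass to the limit as above. ∎

## References

[ABF] M. Aizenman, D. J. Barsky, R. Fernández, The phase transition in a general class of Ising-type models is sharp, *J. Stat. Phys.* 47 (1987).

[BD] R. Bauerschmidt, B. Dagallier, Log-Sobolev inequality for near critical Ising models, *Comm. Pure Appl. Math.* 77 (2024).

[vB] P. van Beek, An application of Fourier methods to the problem of sharpening the Berry–Esseen inequality, *Z. Wahrsch. Verw. Gebiete* 23 (1972).

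[Bo] E. Bolthausen, Exact convergence rates in some martingale central limit theorems, *Ann. Probab.* 10 (1982).

[Bu] A. V. Bulinskii, Rate of convergence in the central limit theorem for fields of associated random variables, *Theory Probab. Appl.* 40 (1996).

[DCT] H. Duminil-Copin, V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, *Comm. Math. Phys.* 343 (2016); correction, 359 (2018).

[DGR] H. Duminil-Copin, S. Goswami, A. Raoufi, Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature, *Comm. Math. Phys.* 374 (2020).

[DJS] H. Döring, S. Jansen, K. Schubert, The method of cumulants for the normal approximation, *Probab. Surv.* 19 (2022).

[DS] R. L. Dobrushin, S. B. Shlosman, Completely analytical interactions: constructive description, *J. Stat. Phys.* 46 (1987).

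[DSS] J. Ding, J. Song, R. Sun, A new correlation inequality for Ising models with external fields, *Probab. Theory Related Fields* 186 (2023).

[DT] R. L. Dobrushin, B. Tirozzi, The central limit theorem and the problem of equivalence of ensembles, *Comm. Math. Phys.* 54 (1977).

[EMZ] R. Eldan, D. Mikulincer, A. Zhai, The CLT in high dimensions: quantitative bounds via martingale embedding, *Ann. Probab.* 48 (2020).

[FKG] C. M. Fortuin, P. W. Kasteleyn, J. Ginibre, Correlation inequalities on some partially ordered sets, *Comm. Math. Phys.* 22 (1971).

[FXZ] X. Fang, Y. Xie, Y.-K. Zhao, Central limit theorem for high temperature spin models via martingale embedding, arXiv:2511.06196.

[GHS] R. B. Griffiths, C. A. Hurst, S. Sherman, Concavity of magnetization of an Ising ferromagnet in a positive external field, *J. Math. Phys.* 11 (1970).

[GP] T. M. Garoni, A. Perez, Berry–Esseen bounds for high-temperature Ising models, arXiv:2610.25746.

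[GW] L. Goldstein, N. Wiroonsri, Stein's method for positively associated random variables with applications to the Ising and voter models, bond percolation, and contact process, *Ann. Inst. Henri Poincaré Probab. Stat.* 54 (2018).

[Le] J. L. Lebowitz, Bounds on the correlations and analyticity properties of ferromagnetic Ising spin systems, *Comm. Math. Phys.* 28 (1972).

[Li] J. W. Lindeberg, Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung, *Math. Z.* 15 (1922).

[LSXX] S.-H. Liu, Q.-M. Shao, Y. Xie, J.-Y. Xu, Normal approximation for total magnetization in subcritical long-range Ising models, arXiv:2610.22835.

[N] C. M. Newman, Normal fluctuations and the FKG inequalities, *Comm. Math. Phys.* 74 (1980).

[SS] S. Shao, K. Shi, Coupling independence implies zero-freeness, arXiv:2610.12456.
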